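\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\Sw}{\mathcal S_\omega}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fw}{\mathfrak w}
\newcommand{\vep}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Eigenvalues of the Stokes Operator with Rotation]{Eigenvalues of the Stokes Operator in the Exterior of a Rotating Body}
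\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be the exterior of a smooth compact body in $\RR^3$ rotating with angular speed $\omega>0$, and let $A$ be the Stokes operator in the frame attached to the body. The essential spectrum of $A$ is the union of half-lines $[0,\infty)+i\omega\ZZ$. The work of Farwig, Ne\v{c}asov\'a and Neustupa left open whether $A$ can have any other spectrum. We show that it can. For an explicit class of bodies, which contains arbitrarily small smooth perturbations of a body of revolution, and for every $\omega$, all but finitely many of the half-strips between consecutive half-lines contain an eigenvalue of $A$ in $L^q_\sigma(\Omega)$, $1<q<\infty$. We find the asymptotics of these eigenvalues. Additionally, we show that every finite subset of $\CC$, translated far enough to the right, consists of $L^2$-eigenvalues for a suitable body. In particular, embedded eigenvalues occur.
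\end{abstract}

\maketitle

\section{Introduction}

The study of viscous flow around a rotating obstacle leads, in a frame attached to the obstacle, to the \emph{Stokes operator with rotation}
\begin{equation}\label{E:A}
Au=P\big(-\Delta u+\omega(e_3\times x)\cdot\nabla u-\omega\,e_3\times u\big).
\end{equation}
Here, $u$ is a solenoidal vector field on an exterior domain $\Omega\subset\RR^3$ that vanishes on $\partial\Omega$, $P$ is the Helmholtz projection, and $-\omega e_3$ is the angular velocity of the body $\RR^3\setminus\Omega$. The drift grows linearly, so $A$ is an operator of Ornstein--Uhlenbeck type rather than a lower order perturbation of the Stokes operator. The author of \cite{H} proved that $-A$ generates a $C_0$-semigroup in $L^2_\sigma(\Omega)$, and this was extended to $L^q_\sigma(\Omega)$, $1<q<\infty$, in \cite{GHH}. We refer to \cite{Galdi} for the general theory, and to \cite{Eiter,GN} for the role of spectral information in time-periodic and stability problems.

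The spectrum of \eqref{E:A} was studied in $L^2$ by Farwig and Neustupa \cite{FN07}, and in $L^q$ by Farwig, Ne\v{c}asov\'a and Neustupa \cite{FNN}; see \cite{FN08,FN10} for bodies that also translate. The essential spectrum is
\[
\Sw:=[0,\infty)+i\omega\ZZ,
\]
whatever the shape of the body. If the body is axially symmetric about the axis of rotation, then $A$ is normal in $L^2_\sigma(\Omega)$ and $\Sw$ is its whole spectrum. For any other body $A$ is not normal, and the results of \cite{FN07,FNN} allow an additional set of isolated eigenvalues. They leave open whether this set can be nonempty. To our knowledge, no example of such an eigenvalue has been known.

In this article we answer this question. In theorem~\ref{T:1} we consider a body with a cavity that opens to the exterior through a neck near the axis. Near its equator, the wall of the cavity is a non-axisymmetric perturbation of the unit sphere that vanishes to a large odd order $N$. We show that, for every $\omega>0$ and every large integer $m$, there is an eigenvalue just below the half-line $[0,\infty)+i\omega m$. Its distance from that half-line is asymptotic to an explicit positive multiple of $m^{4-N}$. In theorem~\ref{T:2} we show that eigenvalues can also lie anywhere between the half-lines, or on them: any finite configuration can be prescribed, up to a real translation.

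The eigenvalues in theorem~\ref{T:1} come from whispering gallery modes \cite{Ray} of the cavity. As $A$ is not normal, an approximate eigenfield does not by itself produce spectrum, and we need a resolvent estimate at a very small distance from $\Sw$. We obtain it from two coercive estimates. The first is of the type used in \cite{Agmon}: we test the equation against a weighted copy of the solution and absorb the derivatives of the weight into the centrifugal potential. The pressure does not enter, because in a high angular mode the divergence created by a weight can be removed by a pointwise correction. The second estimate combines the real and imaginary parts of the quadratic form of $A$. It controls the part of the solution that meets the neck and the rest of the wall. A rank one reduction of Grushin type (see \cite{SZ}) then leads to a scalar equation for the eigenvalue.

The proof of theorem~\ref{T:2} adapts three known devices: cavities joined to the exterior by a thin channel \cite{Beale}, the use of a symmetry class to raise the threshold of the essential spectrum \cite{ELV}, and the topological method of \cite{CdV} for prescribing finitely many eigenvalues. The bodies in both theorems are non-convex, and we do not know whether a convex body can have eigenvalues outside $\Sw$.

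The paper has seven sections. In section~\ref{S:res} we fix the notations and state the results. Section~\ref{S:prelim} collects facts about angular modes, the ball, changes of variables and cut-offs. The coercive estimates are in section~\ref{S:coer}. We prove the two parts of theorem~\ref{T:1} in sections~\ref{S:pf1} and~\ref{S:pf1b}, and theorem~\ref{T:2} in section~\ref{S:pf2}.

\section{Notations and Results}\label{S:res}

\subsection{Basic Notations}
We use cylindrical coordinates $(\rho,\theta,x_3)$ and write $r=|x|$, $\sigma=x/|x|$. We put
\[
B:=\{r<1\},\qquad E:=\{r>2\},\qquad \Gamma:=\{\rho=1,\ x_3=0\}.
\]
The symbol $j_{\nu,k}$ stands for the $k$-th positive zero of the Bessel function of order $\nu$, and $\mu_l:=j_{l+1/2,1}^2$.

Vector fields take values in $\CC^3$ and are extended by zero to $\RR^3$. The dot product is bilinear. The inner product $(\cdot,\cdot)$ of $L^2(\RR^3)$ is linear in the first variable. We denote the norms of $L^2(\RR^3)$ and $H^1(\RR^3)$ by $\|\cdot\|$ and $\|\cdot\|_1$, and those of $L^2(G)$ and $H^1(G)$ by $\|\cdot\|_G$ and $\|\cdot\|_{1,G}$.

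We call an open set $O$ \emph{regular} if it is a finite union of smooth bounded or exterior domains with disjoint closures. For such a set, $\V(O)$ is the space of solenoidal fields in $H^1(\RR^3)$ that vanish a.e.\ outside $O$. The space $C^\infty_{c,\sigma}(O)$ of solenoidal test fields is dense in $\V(O)$; see section III.4 of \cite{Galdi}. Its closure in $L^q$ is denoted by $L^q_\sigma(O)$.

\subsection{Stokes Operator with Rotation}\label{SS:op}
We fix $\omega>0$ and define
\[
Ju:=-i\big((e_3\times x)\cdot\nabla u-e_3\times u\big),\qquad \W(O):=\{u\in\V(O)\colon Ju\in L^2\}.
\]
For $1<q<\infty$, let $A_{O,q}:=P_O(-\Delta+i\omega J)$ with the domain
\[
\{u\in W^{2,q}(O)\cap W^{1,q}_0(O)\cap L^q_\sigma(O)\colon Ju\in L^q(O)\},
\]
where $P_O$ is the Helmholtz projection. We write $A_O:=A_{O,2}$ and
\[
\ft_\lambda(u,v):=(\nabla u,\nabla v)+i\omega(Ju,v)-\lambda(u,v).
\]
By the regularity theory of the Stokes system, for $f\in L^2$ we have $u\in\dom(A_O)$ and $(A_O-\lambda)u=P_Of$ if and only if $u\in\W(O)$ and $\ft_\lambda(u,v)=(f,v)$ for all $v\in\V(O)$.

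We will use the following known results, in which $\Omega$ is a smooth exterior domain. (The papers \cite{FN07,FNN} state them for the negative of our operator.)
\begin{enumerate}
\item[(K1)] $A_\Omega$ is $m$-accretive \cite{H}.
\item[(K2)] The essential spectrum of $A_\Omega$ is $\Sw$ \cite{FN07}.
\item[(K3)] The spectrum of $A_{\RR^3,q}$ is $\Sw$ for all $1<q<\infty$ \cite{FNN}.
\end{enumerate}
On a bounded domain (K1) is elementary, so it holds for all regular sets. The set $\CC\setminus\Sw$ is connected and meets the resolvent set. Hence $A_\Omega-\lambda$ is Fredholm of index zero for $\lambda\notin\Sw$, and the spectrum outside $\Sw$ consists of isolated eigenvalues of finite algebraic multiplicity; see section IV.5 of \cite{Kato}. As $A_\Omega$ has real coefficients, its eigenvalues are symmetric about the real axis.

\subsection{Assumptions on the Body}
Let $\Omega$ be a smooth exterior domain, and put $D:=\Omega\cap\{r<3/2\}$. Let $N\geq3$ be an odd integer, let $\delta\in\RR\setminus\{0\}$, and let $h(\sigma):=\sigma_1\sigma_3^N$. We make the following assumptions:
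\begin{enumerate}
\item[(A1)] in the region $\{\rho>1/10,\ r\geq3/2\}$, the set $\Omega$ coincides with $E$;
\item[(A2)] $\overline D\setminus\Gamma\subset\{\rho<1\}$;
\item[(A3)] in a neighborhood of $\Gamma$, the set $D$ coincides with $\{r<1+\delta h(\sigma)\}$.
\end{enumerate}

\subsection{Statement of the First Result}
\begin{theorem}\label{T:1}
There is an absolute constant $N_0$ with the following property. Assume that $\Omega$ satisfies (A1)--(A3) with an odd $N\geq N_0$, and let $\omega>0$. Then:
\begin{enumerate}
\item[(i)] For every sufficiently large integer $m$, the operator $A_\Omega$ has an isolated eigenvalue $\lambda_m\notin\Sw$ such that, as $m\to\infty$,
\begin{equation}\label{E:asym}
\begin{aligned}
\RE\lambda_m&=\mu_m+O(m^{-N/2}),\\
\IM\lambda_m&=\omega m-\big(1+o(1)\big)\frac{\delta^2(N!!)^2}{2^N\omega}\,m^{4-N}.
\end{aligned}
\end{equation}
\item[(ii)] The numbers $\lambda_m$ and $\overline{\lambda_m}$ are eigenvalues of $A_{\Omega,q}$ for all $1<q<\infty$.
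\end{enumerate}
\end{theorem}

\begin{remark}
For an example, take the shell $\{1\leq r\leq2\}$, drill an axial hole of radius $1/20$ through its top, and round the edges. Then move the inner wall to $r=1+\delta\chi(\sigma_3)h(\sigma)$, where $0<|\delta|\leq1/2$ and $\chi\in C_c^\infty(-1/2,1/2)$ satisfies $0\leq\chi\leq1$ and equals $1$ near $0$. The resulting body is diffeomorphic to a closed ball. As $\delta\to0$ it converges smoothly to a body of revolution, for which the spectrum is exactly $\Sw$. The reflection $x_2\mapsto-x_2$ preserves (A1)--(A3), so the theorem holds for both senses of rotation.
\end{remark}

\subsection{Statement of the Second Result}
\begin{theorem}\label{T:2}
Let $\omega>0$ and let $\Lambda\subset\CC$ be a finite set. For every sufficiently large $a>0$ there is a smooth body, diffeomorphic to a closed ball, with exterior $\Omega$ such that every point of $a+\Lambda$ is an eigenvalue of $A_\Omega$.
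\end{theorem}

\begin{remark}
If $\Lambda$ meets $\RR+i\omega\ZZ$, we get eigenvalues embedded in $\Sw$. In the inertial frame, an eigenfield gives a Stokes flow that is multiplied by $e^{-2\pi\lambda/\omega}$ after each revolution of the body. This multiplier is positive for $\lambda\in\Sw$. By theorem~\ref{T:2}, it can have any argument.
\end{remark}

\section{Preliminaries}\label{S:prelim}

\subsection{Angular Modes}
The operator $J$ acts as $-i\partial_\theta$ on the cylindrical components of a field. We say that $u$ has \emph{mode} $n\in\ZZ$ if $Ju=nu$, and we write $u=\sum u_n$ for the expansion into modes. This expansion is orthogonal in $L^2(G)$ and $H^1(G)$ for every rotation invariant open set $G$. If $u$ is solenoidal, or vanishes on such a set, then the same is true of each $u_n$. A field of mode $n\geq1$ satisfies $\partial_\theta u=inu+e_3\times u$. Hence, pointwise,
\begin{equation}\label{E:cent}
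(n-1)|u|\leq\rho|\nabla u|.
\end{equation}

Let $O$ be regular and rotation invariant, and let $S_O\geq0$ be the usual Stokes operator on $O$. Then $S_O$ commutes with rotations and $A_O=S_O+i\omega J$ is normal. Suppose that $u\in\W(O)$ lies in a reducing subspace on which the spectrum of $A_O$ has distance $\ell>0$ from $\lambda$. By the spectral theorem,
\begin{equation}\label{E:normal}
\|u\|_1\leq\Big(1+\frac{1+|\lambda|}{\ell}\Big)\sup\{|\ft_\lambda(u,v)|\colon v\in\V(O),\ \|v\|_1\leq1\}.
\end{equation}

\subsection{Stokes Eigenfields in the Ball}\label{SS:ball}
The toroidal--poloidal decomposition (see appendix III of \cite{Ch}) diagonalizes $S_B$. Let $Y$ be a spherical harmonic of degree $l\geq1$ and order $n$, $|n|\leq l$, and let $\mathsf j_l$ be the spherical Bessel function. The eigenfields associated with $Y$ have mode $n$ and eigenvalue $k^2$, and they are of two types:
\begin{enumerate}
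\item[(b1)] toroidal, $\mathsf j_l(kr)\,\sigma\times\nabla_SY$, where $\mathsf j_l(k)=0$;
\item[(b2)] poloidal, $\curl\curl\big((\mathsf j_l(kr)-\mathsf j_l(k)r^l)Yx\big)$, where $\mathsf j_{l+1}(k)=0$.
\end{enumerate}
Here $\nabla_S$ is the gradient on the unit sphere. Toroidal eigenfields have zero pressure. For a poloidal eigenfield $u$, the field $\partial_ru|_{\partial B}$ is a multiple of $\nabla_SY$. Testing against the solenoidal field $(x\cdot\nabla)u$ gives, for both types, the Rellich identity
\begin{equation}\label{E:rellich}
\|\partial_ru\|^2_{\partial B}=2k^2\|u\|^2.
\end{equation}

We have $\mu_l=l^2+O(l^{4/3})$ and $j_{\nu,2}>j_{\nu+2,1}$; see chapter XV of \cite{W}. A comparison of the radial Rayleigh quotients gives $\mu_{l+1}-\mu_l\geq2(l+1)$. For $m\geq2$, the eigenvalues of $S_B$ are therefore located as follows:
\begin{enumerate}
\item[(s1)] in the modes $|n|\geq m+1$ they are at least $\mu_{m+1}$;
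\item[(s2)] in the mode $m$, the eigenvalue $\mu_m$ is simple and the others are at least $\mu_{m+1}$;
\item[(s3)] in the mode $m-1$, the eigenvalue $\mu_m$ is double and the others are at distance at least $2m$ from it.
\end{enumerate}

Let $\psi$ be the normalized eigenfield for $\mu_m$ in (s2). Let $\psi'$ (toroidal, $l=m$) and $\psi''$ (poloidal, $l=m-1$) be the orthonormal eigenfields for $\mu_m$ in (s3). Explicitly, $\psi=f_m(r)\T$ and $\psi'=f_m(r)\T'$, where $f_m$ is real, $f_m'(1)^2=2\mu_m$, and
\begin{equation}\label{E:harm}
\begin{gathered}
\T=\frac{\sigma\times\nabla_SY}{\sqrt{m(m+1)}},\qquad \T'=\frac{\sigma\times\nabla_SY'}{\sqrt{m(m+1)}},\\
Y=c_m(\sigma_1+i\sigma_2)^m,\qquad Y'=\sqrt{2m}\,c_m\sigma_3(\sigma_1+i\sigma_2)^{m-1}.
\end{gathered}
\end{equation}
The constant $c_m>0$ normalizes both $Y$ and $Y'$ in $L^2(\partial B)$, and it is of order $m^{1/4}$. Since $|\T|^2=\frac m{m+1}c_m^2(1+\sigma_3^2)(1-\sigma_3^2)^{m-1}$, we have
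\begin{equation}\label{E:moment}
\|\sigma_3^k\T\|_{\partial B}\leq C_km^{-k/2},\qquad k=0,1,2,\dots
\end{equation}
Throughout the paper we put $\lambda^0:=\mu_m+i\omega m$. Then
\begin{equation}\label{E:psi}
\ft_{\lambda^0}(\psi,v)=\ft_{\lambda^0}(v,\psi)=0,\qquad v\in\V(B).
\end{equation}

\subsection{Change of Variables}\label{SS:piola}
Let $X$ be a smooth real vector field supported in $\{r<3/2\}$ and small in $C^2$. Put $\Phi:=\mathrm{id}+X$ and $[X]:=|X|+|DX|+|D^2X|$. The Piola transform
\[
Tu:=\Big(\frac{D\Phi\,u}{\det D\Phi}\Big)\circ\Phi^{-1}
\]
is an isomorphism of $L^2(\RR^3)$. It maps $\V(O)$ onto $\V(\Phi(O))$ and $\W(O)$ onto $\W(\Phi(O))$. Its linearization in $X$ is
\[
Lu:=(u\cdot\nabla)X-(X\cdot\nabla)u-(\operatorname{div}X)u,
\]
which equals $\curl(X\times u)$ for solenoidal $u$. We define
\[
\fb_\lambda(u,v):=\ft_\lambda(Tu,Tv),\qquad \fw_\lambda:=\fb_\lambda-\ft_\lambda.
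\]
After a change of variables, $\fw_\lambda(u,v)$ is the integral of a sesquilinear expression in $(u,\nabla u)$ and $(v,\nabla v)$. Its coefficients are affine in $\lambda$ and smooth in $(x,X,DX,D^2X)$, and they vanish where $[X]=0$. Let $\dot\fw_\lambda$ be the part of $\fw_\lambda$ that is linear in $X$. Writing $\langle u\rangle:=|u|+|\nabla u|$, we have, for $u,v\in H^1(\RR^3)$,
\begin{equation}\label{E:w}
\begin{aligned}
|\fw_\lambda(u,v)|+|\dot\fw_\lambda(u,v)|&\leq C(1+|\lambda|)\int[X]\langle u\rangle\langle v\rangle\,dx,\\
|(\fw_\lambda-\dot\fw_\lambda)(u,v)|&\leq C(1+|\lambda|)\int[X]^2\langle u\rangle\langle v\rangle\,dx.
\end{aligned}
\end{equation}
The number $\dot\fw_\lambda(u,v)$ is unchanged if $X$, $u$ and $v$ are rotated together about the axis. This gives a selection rule:
\begin{enumerate}
\item[(SR)] if $X$ has only the modes $\pm k$ and $u$ has mode $n$, then $\dot\fw_\lambda(u,v)$ depends only on $v_{n+k}$ and $v_{n-k}$.
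\end{enumerate}

Let $\ft^B_\lambda$ denote the form $\ft_\lambda$ with the integrals taken over $B$ only. We claim that
\begin{equation}\label{E:had}
\dot\fw_{\lambda^0}(\psi,v)=\ft^B_{\lambda^0}(L\psi,v),\qquad v\in\V(B).
\end{equation}
For $v\in C^\infty_{c,\sigma}(B)$, replace $X$ by $sX$ in $\ft_{\lambda^0}(T\psi,Tv)$ and differentiate at $s=0$. We get $\ft^B_{\lambda^0}(L\psi,v)+\ft_{\lambda^0}(\psi,Lv)$, and the last term vanishes by \eqref{E:psi}. The general case follows by density. The field $L\psi$ is solenoidal in $B$, and its boundary value
\begin{equation}\label{E:bv}
L\psi|_{\partial B}=-(X\cdot\sigma)\,\partial_r\psi
\end{equation}
is tangential. A solenoidal field $y\in H^1(B)$ with tangential boundary value belongs to $L^2_\sigma(B)$. For such $y$, Green's formula reads
\begin{equation}\label{E:green}
\int_B\nabla y:\overline{\nabla v}\,dx=(y,S_Bv)+\int_{\partial B}y\cdot\overline{\partial_rv}\,d\sigma,\qquad v\in\dom(S_B).
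\end{equation}
Everything in this subsection also holds for $\omega=0$.

\subsection{Radial Cut-offs}\label{SS:bog}
Fix a smooth function $\zeta$ with $0\leq\zeta\leq1$, equal to $1$ on $[0,4/3]$ and to $0$ on $[5/3,\infty)$. For $R\geq1$ put $\zeta_R:=\zeta(r/R)$ and $G_R:=\{R<r<2R\}$. For a solenoidal $w\in H^1(\RR^3)$ we define
\[
w^{[R]}:=\zeta_Rw-\mathbb B_R(w\cdot\nabla\zeta_R),
\]
where $\mathbb B_R$ is Bogovskii's right inverse of the divergence on $G_R$; see section III.3 of \cite{Galdi}. Then $w^{[R]}$ is solenoidal and compactly supported. By scaling, $b:=\mathbb B_R(w\cdot\nabla\zeta_R)$ satisfies $\|b\|+R\|\nabla b\|\leq C\|w\|_{G_R}$, and hence $\|Jb\|\leq C\|w\|_{G_R}$. Since $(Jw,\zeta_Rw)$ is real, we obtain
\begin{equation}\label{E:bog}
\Big|\RE\ft_{-1}(w,w^{[R]})-\int\zeta_R\big(|\nabla w|^2+|w|^2\big)\,dx\Big|\leq C\|w\|_1\|w\|_{G_R},
\end{equation}
with $C$ independent of $R$.

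\section{Coercive Estimates}\label{S:coer}

\subsection{Conventions}
In this section and the next, $\Omega$ satisfies (A1)--(A3), the integer $m$ is large, and
\[
d:=m^{-1/4},\qquad \eta:=m^{-N/8},\qquad \vep:=m^{-N/2}.
\]
Constants $C$ may depend on $\Omega$, $N$ and $\omega$, but not on $m$. We write $\alpha\preceq\beta$ if $\alpha\leq Cm^c\beta$, where the exponent $c$ is an absolute constant. In particular, $c$ \emph{does not depend on $N$}. Only finitely many such exponents occur, so we can choose $N_0$ such that, for $N\geq N_0$, each quantity below that is $\preceq\eta^{1/4}$ tends to zero as $m\to\infty$. As usual, $O(m^{-\infty})$ means $O(m^{-K})$ for every $K$.

\subsection{Straightening the Wall Near the Equator}
Fix a smooth function $\vartheta_0$ with $0\leq\vartheta_0\leq1$, equal to $1$ on $[0,40]$ and to $0$ on $[50,\infty)$. We apply section~\ref{SS:piola} with
\[
X(x):=\delta\,\vartheta(x)h(\sigma)\,x,\qquad \vartheta(x):=\vartheta_0\big(\dist(x,\Gamma)^2/d\big).
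\]
This field has only the modes $\pm1$. We have $[X]\preceq(|\sigma_3|+m^{-1/2})^N$, and $|\sigma_3|\leq Cm^{-1/8}$ on $\supp X$. By \eqref{E:harm}, the derivatives of $\T$ of order at most two are $\preceq e^{-m\sigma_3^2/4}$. Bessel's equation gives $\|f_m\|_{H^2(1/2,1)}\preceq1$. Therefore,
\begin{equation}\label{E:X}
\sup[X]\preceq\eta,\qquad \big\|[X]\big(|\psi|+|\nabla\psi|+|\nabla^2\psi|\big)\big\|_B\preceq\vep.
\end{equation}

Put $\Omega_m:=\Phi^{-1}(\Omega)$ and $D_m:=\Phi^{-1}(D)$. Then $\Omega_m$ satisfies (A1), and
\begin{equation}\label{E:Dm}
D_m\subset\{\rho<1\},\qquad D_m\cap\{\rho>1-10d\}=B\cap\{\rho>1-10d\}.
\end{equation}
Indeed, near $\Gamma$ the set $D_m$ is given by $r(1+\delta\vartheta h)<1+\delta h$. Thus $D_m\subset B\cup D$, and $D_m$ agrees with $B$ where $\vartheta=1$. By (A2) and (A3), a point of $B\cup D$ with $\rho>1-10d$ is close to $\Gamma$ and satisfies $\dist(x,\Gamma)^2=r^2+1-2\rho\leq3(1-\rho)$. So $\vartheta=1$ at that point.

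We denote the norm of an antilinear functional on $\V(\Omega_m)$ by $\|\cdot\|_*$.

\subsection{Decay Under the Centrifugal Barrier}
Let $\chi=\chi(\rho)$ be smooth, with $0\leq\chi\leq1$, $\supp\chi'\subset[1/10,1]$, $|\chi'|\leq C/d$ and $|\chi''|\leq C/d^2$. For a solenoidal field $u$ of mode $n\geq m/4$ we define
\[
Q_\chi u:=\chi u+\frac{i\rho}{n}\,(u\cdot\nabla\chi)\,e_\theta.
\]
The second term has divergence $-u\cdot\nabla\chi$, so $Q_\chi u$ is solenoidal and has mode $n$. By \eqref{E:cent}, pointwise,
\begin{equation}\label{E:Q}
|Q_\chi u-\chi u|\leq\frac C{md}|u|,\qquad |\nabla Q_\chi u-\chi\nabla u|\leq\frac C{md}|\nabla u|.
\end{equation}
If $|\lambda-\lambda^0|\leq1$, then $|i\omega n-\lambda|\leq Cn^2$. So \eqref{E:cent} also gives, for fields $u,v$ of mode $n\geq m/4$,
\begin{equation}\label{E:low}
|i\omega n-\lambda|\,|u||v|\leq C|\nabla u||\nabla v|\quad\text{on }\{\rho\leq1\}.
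\end{equation}

\begin{lemma}\label{L:decay}
Let $O\in\{B,E\}$, $|\lambda-\lambda^0|\leq1$ and $n\geq m/4$. Let $I=(a,b)$, where $1/5\leq b\leq\min\{1,(1-d)n/m\}$ and either $a\geq1/10$ or $a=-\infty$. Let $u\in H^1(\RR^3)$ be solenoidal, of mode $n$, and zero on $\partial O\cap\{\rho\in I\}$. Let $f$ be the norm of $\ft_\lambda(u,\cdot)$ on the space of $v\in\V(O)$ that have mode $n$ and vanish for $\rho\notin I$. Then, for every $K\in\mathbb N$,
\[
\|\nabla u\|_{O\cap\{a+d<\rho<b-d\}}\leq C_K\big(m^{-K}\|\nabla u\|+mf\big).
\]
\end{lemma}

\begin{proof}
Since $\RE\lambda=m^2(1+O(m^{-2/3}))$ and $m^{-2/3}=o(d)$, the inequality \eqref{E:cent} gives
\[
(\RE\lambda)|u|^2\leq(1-d)|\nabla u|^2\quad\text{for }\rho\in I.
\]
Take $\chi$ as above, supported in $I$. Put $G:=O\cap\supp\chi$ and $v:=1_OQ_\chi u\in\V(O)$. By \eqref{E:Q} and \eqref{E:low},
\[
d\int_O\chi|\nabla u|^2\,dx-\frac C{md}\|\nabla u\|_G^2\leq\RE\ft_\lambda(u,v)\leq Cf\|\nabla u\|_G.
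\]
As $d=m^{-1/4}$, it follows that
\[
\|\nabla u\|^2_{O\cap\{\chi=1\}}\leq Cm^{-1/2}\|\nabla u\|_G^2+Cmf^2.
\]
We iterate this inequality over $4K$ nested cut-offs, whose transition layers have width $d/(8K)$.
\end{proof}

\subsection{The Resolvent Estimate}
We put $n_B:=(1-d)m$ and $n_E:=m/4$, and we introduce the layers
\[
\Sigma_B:=B\cap\{1-7d<\rho<1-5d\},\qquad \Sigma_E:=E\cap\{1/8<\rho<1/6\}.
\]
For $O\in\{B,E\}$, let $\chi_O(\rho)$ be a cut-off as above that rises from $0$ to $1$ across $\Sigma_O$. For $u$ in $\V(\Omega_m)$ or in $\V(O)$, we define
\[
u^O:=1_O\sum_{n\geq n_O}Q_{\chi_O}u_n,\qquad \beta_O(u)^2:=\sum_{n\geq n_O}\|\nabla u_n\|^2_{\Sigma_O}.
\]
By (A1) and \eqref{E:Dm}, we have $u^O\in\V(O)\cap\V(\Omega_m)$. Moreover, $\|u^O\|_1\leq C\|u\|_1$ and $\|Ju^O\|\leq C\|Ju\|$. For $|\lambda-\lambda^0|\leq1$, $u\in\W(\Omega_m)$ and $v\in\V(O)$, we have
\begin{equation}\label{E:comm}
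\begin{aligned}
|\ft_\lambda(u^O,v)-\ft_\lambda(u,v^O)|&\leq C\beta_O(u)\beta_O(v),\\
|\ft_\lambda(u^O,u-u^O)|&\leq C\beta_O(u)^2.
\end{aligned}
\end{equation}
Indeed, only the modes $n\geq n_O$ contribute. In each of them the integrand vanishes outside $\Sigma_O$, and in $\Sigma_O$ we use \eqref{E:Q} and \eqref{E:low}.

We apply lemma~\ref{L:decay} to $\psi$, with $\lambda=\lambda^0$, $f=0$ and $I=(-\infty,1-2d)$. Together with \eqref{E:cent}, it gives
\begin{equation}\label{E:psi-small}
\|\psi\|_{1,\{\rho<1-3d\}}=O(m^{-\infty}).
\end{equation}

\begin{prop}\label{P:res}
Let $\lambda=\lambda^0+z$, where $|z|\leq\frac12\min\{1,\omega\}$ and $\IM z\leq-m^{-N}$. Then, for all $u\in\W(\Omega_m)$,
\begin{equation}\label{E:res}
\|u\|_{1,D_m}+m^{-N}\|u\|_1\preceq\|\ft_\lambda(u,\cdot)\|_*+|(u,\psi)|.
\end{equation}
\end{prop}

\begin{proof}
Put $F:=\ft_\lambda(u,\cdot)$ and $\gamma:=\|F\|_*+\beta_B(u)+\beta_E(u)$. We apply lemma~\ref{L:decay} to each $u_n$ with $n\geq n_O$, taking $I=(1-10d,1-2d)$ for $O=B$ and $I=(1/10,1/5)$ for $O=E$. The test fields in the lemma belong to $\V(\Omega_m)$, and those of different modes are orthogonal. Summing the squares, we get
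\begin{equation}\label{E:gamma}
\gamma\leq C_K\big(m\|F\|_*+m^{-K}\|u\|_1\big).
\end{equation}

By \eqref{E:comm}, the functional $\ft_\lambda(u^O,\cdot)$ has norm at most $C\gamma$ on $\V(O)$. The distance from $\lambda$ to the spectrum of $A_E$ is at least $m^{-N}$. By (s2), its distance to the spectrum of $A_B$ on $\psi^\perp$ is at least $\frac12\min\{1,\omega\}$. Furthermore, $(u^B,\psi)=(u,\psi)+O(m^{-\infty})\|u\|$ by \eqref{E:psi-small}. Hence \eqref{E:normal} gives
\begin{equation}\label{E:BE}
m^{-N}\|u^E\|_1+\|u^B\|_1\preceq\gamma+|(u,\psi)|+m^{-K}\|u\|_1.
\end{equation}

It remains to estimate $w:=u-u^B-u^E\in\W(\Omega_m)$. As $u^B$ and $u^E$ have disjoint supports, \eqref{E:comm} yields
\begin{equation}\label{E:ww}
|\ft_\lambda(w,w)|\leq\gamma\|w\|_1+C\gamma^2.
\end{equation}
On the other hand,
\begin{equation}\label{E:mix}
\RE\ft_\lambda(w,w)-\frac{2m}\omega\IM\ft_\lambda(w,w)=\sum_n\big(\|\nabla w_n\|^2-a_n\|w_n\|^2\big),
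\end{equation}
where, uniformly in $n$,
\[
a_n=2mn-m^2+O(m^{4/3})=n^2-(n-m)^2+O(m^{4/3}).
\]
We consider three ranges of $n$.
\begin{itemize}
\item If $n<n_E$, then $a_n\leq-1$.
\item If $n_E\leq n<n_B$, then $w_n=0$ for $\rho>1$, by (A1) and \eqref{E:Dm}. So $(n-1)\|w_n\|\leq\|\nabla w_n\|$. Since $(n-m)^2\geq d^2m^2=m^{3/2}$, we have $a_n\leq(1-d^2/2)(n-1)^2$.
\item If $n\geq n_B$, then $w_n=0$ for $\rho>1-5d$. So $(n-1)\|w_n\|\leq(1-5d)\|\nabla w_n\|$. In this range $a_n\leq(1+d)(n-1)^2$.
\end{itemize}
In each case the $n$-th term of \eqref{E:mix} is at least $\frac14d^2\|w_n\|_1^2$. With \eqref{E:ww}, this gives $\|w\|_1\preceq\gamma$.

Since $u=u^B+w$ on $D_m$, the last estimate, \eqref{E:gamma} and \eqref{E:BE} show that the left hand side of \eqref{E:res} is
\[
\preceq\|F\|_*+|(u,\psi)|+m^{-K}\|u\|_1,
\]
with an exponent that does not depend on $K$. We choose $K$ large in terms of $N$ and absorb the last term.
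\end{proof}

\section{Proof of Part (i) of Theorem~\ref{T:1}}\label{S:pf1}

\subsection{Preliminary Lemmas}
We first correct $\psi$ to first order in $X$. By (SR), the functional $\dot\fw_{\lambda^0}(\psi,\cdot)$ involves only the modes $m\pm1$. By \eqref{E:w} and \eqref{E:X}, its norm is $\preceq\vep$. In these modes the spectrum of $A_B$ has distance at least $\omega$ from $\lambda^0$. So there is $\psi^1\in\V(B)$, having only the modes $m\pm1$, such that
\begin{equation}\label{E:psi1}
\ft_{\lambda^0}(\psi^1,v)=-\dot\fw_{\lambda^0}(\psi,v)\quad\text{for }v\in\V(B),\qquad \|\psi^1\|_1\preceq\vep.
\end{equation}
By \eqref{E:psi-small} and lemma~\ref{L:decay} with $I=(-\infty,1-3d)$,
\begin{equation}\label{E:psi1-small}
\|\psi^1\|_{1,\{\rho<1-4d\}}=O(m^{-\infty}).
\end{equation}
We define
\[
\phi:=(\psi+\psi^1)^B\in\W(\Omega_m),\qquad \kappa:=\fb_{\lambda^0}(\phi,\phi).
\]
The field $\phi$ is supported in $\overline{D_m}$, and $\|\phi-\psi-\psi^1\|_1=O(m^{-\infty})$.

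\begin{lemma}\label{L:quasi}
The following estimates hold:
\begin{enumerate}
\item[(i)] $\|\fb_{\lambda^0}(\phi,\cdot)\|_*\preceq\vep\eta$, and hence $|\kappa|\preceq\vep\eta$;
\item[(ii)] $|\fb_{\lambda^0}(u,\phi)|\preceq\vep\|u\|_{1,D_m}$ for all $u\in\W(\Omega_m)$;
\item[(iii)] $|(\phi,\psi)-1|+\big|\|T\phi\|^2-1\big|\preceq\vep$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $\lambda^0$. The expression $\ft(\psi+\psi^1,v)+\dot\fw(\psi,v)$ depends only on the modes $m-1$, $m$, $m+1$ of $v$. It vanishes for $v\in\V(B)$, by \eqref{E:psi} and \eqref{E:psi1}. For $v\in\V(\Omega_m)$, these three modes of $v-v^B$ vanish on $B\cap\{\rho>1-5d\}$. By \eqref{E:psi-small} and \eqref{E:psi1-small}, the expression is therefore $O(m^{-\infty})\|v\|_1$. It follows that
\[
\fb(\phi,v)=(\fw-\dot\fw)(\psi,v)+\fw(\psi^1,v)+O(m^{-\infty})\|v\|_1.
\]
Now (i) follows from \eqref{E:w}, \eqref{E:X} and \eqref{E:psi1}.

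Since $\ft(u^B,\psi)=0$, the estimates \eqref{E:comm} and \eqref{E:psi-small} give $\ft(u,\psi^B)=O(m^{-\infty})\|u\|_{1,D_m}$. The remaining terms of $\fb(u,\phi)$ are $\fw(u,\psi^B)$ and $\fb(u,(\psi^1)^B)$. They are $\preceq\vep\|u\|_{1,D_m}$ by \eqref{E:w}, \eqref{E:X} and \eqref{E:psi1}. This proves (ii).

Part (iii) follows from $\|\phi-\psi\|\preceq\vep$ and $\big|\|T\psi\|^2-1\big|\leq C\int[X]|\psi|^2\,dx\preceq\vep$.
\end{proof}

The next lemma is responsible for moving the eigenvalue off $\Sw$. The perturbation couples $\psi$ to the modes $m-1$ and $m+1$, but only the first of these contains the Stokes eigenvalue $\mu_m$.

\begin{lemma}\label{L:im}
As $m\to\infty$,
\[
\IM\kappa=-\big(1+o(1)\big)\frac{\delta^2(N!!)^2}{2^N\omega}\,m^{4-N}.
\]
\end{lemma}

\begin{proof}
Let $y:=\psi^1+L\psi$ in $B$, extended by zero. This field has only the modes $m\pm1$, and $\|y\|_{1,B}\preceq\vep$ by \eqref{E:X} and \eqref{E:psi1}. Our first goal is to show that
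\begin{equation}\label{E:im}
\big|\IM\kappa-\omega\big(\|y_{m+1}\|^2-\|y_{m-1}\|^2\big)\big|\preceq\vep^2\eta^{1/4}.
\end{equation}
Put $U:=T(\psi+\psi^1)\in H^1(\RR^3)$ and $V:=(J-m)U$. Up to an error $O(m^{-\infty})$, the number $\IM\kappa$ equals
\begin{equation}\label{E:imV}
\IM\ft_{\lambda^0}(U,U)=\omega\big((J-m)U,U\big)=\omega\sum_{n\neq m}\frac{\|V_n\|^2}{n-m}.
\end{equation}
The operator $T^{-1}JT$ is a first order differential operator. It differs from $J$ by coefficients of size $O([X])$, and from $J+JL-LJ$ by coefficients of size $O([X]^2)$. As $J\psi=m\psi$, the estimates \eqref{E:X} and \eqref{E:psi1} give
\[
\|T^{-1}V-(y_{m+1}-y_{m-1})\|\preceq\vep\eta.
\]
The operator $T-1$ is bounded on $L^2$, and its norm from $H^1$ to $L^2$ is $\preceq\eta$. By interpolation, its norm from $H^{1/4}$ to $L^2$ is $\preceq\eta^{1/4}$. Extension by zero maps $H^1(B)$ boundedly into $H^{1/4}(\RR^3)$. Hence
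\[
\|V-(y_{m+1}-y_{m-1})\|\preceq\vep\eta^{1/4}.
\]
The right hand side of \eqref{E:imV} is a bounded quadratic form in $V\in L^2$, so \eqref{E:im} follows.

We now compute the size of $y$. By \eqref{E:had} and \eqref{E:psi1}, we have $\ft^B_{\lambda^0}(y,v)=0$ for $v\in\V(B)$. Using \eqref{E:bv} and \eqref{E:green}, we obtain
\begin{equation}\label{E:dual}
\big(y,(S_B-\mu_m-i\omega(J-m))v\big)=\delta\int_{\partial B}\vartheta h\,\partial_r\psi\cdot\overline{\partial_rv}\,d\sigma
\end{equation}
for $v\in\dom(S_B)$. By \eqref{E:harm}, $\|(1-\vartheta)\partial_r\psi\|_{\partial B}=O(m^{-\infty})$. We write
\[
y=(y,\psi')\psi'+(y,\psi'')\psi''+y^\perp
\]
and treat the three terms in turn.

Taking $v=\psi'$ in \eqref{E:dual}, we get
\[
\omega|(y,\psi')|=2\mu_m|\delta|\,\Big|\int_{\partial B}h\,\T\cdot\overline{\T'}\,d\sigma\Big|+O(m^{-\infty}).
\]
We have $2\nabla_SY\cdot\nabla_S\overline{Y'}=(\Delta_S+2m(m+1))(Y\overline{Y'})$ and $|\Delta_Sh|\leq C|\sigma_3|^{N-2}$. So the last integral equals $\int hY\overline{Y'}\,d\sigma+O(\vep/m)$. Under the probability measure $|Y|^2d\sigma$, the moments of $\sqrt{2m}\,\sigma_3$ tend to those of a standard Gaussian. Averaging over $\theta$ and recalling that $N$ is odd, we find
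\[
\int_{\partial B}hY\overline{Y'}\,d\sigma=\sqrt{\frac m2}\int_{\partial B}\sigma_3^{N+1}|Y|^2\,d\sigma=\big(1+o(1)\big)\frac{N!!}{2}(2m)^{-N/2}.
\]
Therefore,
\begin{equation}\label{E:main}
|(y,\psi')|=\big(1+o(1)\big)\,\omega^{-1}|\delta|\,N!!\,2^{-N/2}\,\vep m^2.
\end{equation}

Next we take $v=\psi''$. By section~\ref{SS:ball} and \eqref{E:rellich}, $\partial_r\psi''=\nabla_SY''$ on $\partial B$, where $Y''$ is a spherical harmonic of degree $m-1$ with $\|Y''\|_{\partial B}\leq C$. The field $\T$ is divergence free on the sphere, so \eqref{E:moment} gives
\[
\Big|\int_{\partial B}h\,\T\cdot\nabla_S\overline{Y''}\,d\sigma\Big|=\Big|\int_{\partial B}(\T\cdot\nabla_Sh)\overline{Y''}\,d\sigma\Big|\leq C\vep m^{1/2}.
\]
Hence $|(y,\psi'')|\leq C\vep m^{3/2}$.

Lastly, let $v$ be the solution of $(S_B-\mu_m-i\omega(J-m))v=y^\perp$ in the modes $m\pm1$. By (s1) and (s3), the expansion of $y^\perp$ involves only Stokes eigenvalues at distance at least $2m$ from $\mu_m$. So $\|v\|_1\leq C\|y^\perp\|$ and $\|v\|_{H^2(B)}\leq C\|S_Bv\|\leq Cm\|y^\perp\|$. The trace inequality $\|\nabla v\|^2_{\partial B}\leq C\|v\|_1\|v\|_{H^2(B)}$, together with \eqref{E:dual} and \eqref{E:moment}, gives
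\[
\|y^\perp\|^2\leq C\vep m\,\|\partial_rv\|_{\partial B}\leq C\vep m^{3/2}\|y^\perp\|.
\]

We conclude that $\|y_{m-1}\|^2-\|y_{m+1}\|^2=|(y,\psi')|^2+O(\vep^2m^3)$. The lemma follows from \eqref{E:im} and \eqref{E:main}.
\end{proof}

\subsection{Proof of Part (i) of Theorem~\ref{T:1}}
Let $\lambda=\lambda^0+z$, with $z$ in the disc $\mathcal Z:=\{|z-\kappa|\leq\vep^2\}$. Recall that $\vep^2=m^{-N}$. By lemmas~\ref{L:quasi} and~\ref{L:im}, we have $|z|\preceq\vep\eta$ and $\IM z\leq-m^{-N}$. So $\lambda\notin\Sw$, and proposition~\ref{P:res} applies. Since $\fb_\lambda(u,v)=\fb_{\lambda^0}(u,v)-z(Tu,Tv)$, parts (i) and (ii) of lemma~\ref{L:quasi} remain true with $\fb_\lambda$ in place of $\fb_{\lambda^0}$.

We first show that a rank one modification of $\fb_\lambda$ is invertible. For $u\in\W(\Omega_m)$ put $G:=\fb_\lambda(u,\cdot)+(u,\psi)(\psi,\cdot)$. Evaluating $G$ at $\phi$ and using lemma~\ref{L:quasi}, we get
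\[
|(u,\psi)|\preceq\|G\|_*+\vep\|u\|_{1,D_m}.
\]
Then \eqref{E:w} and \eqref{E:X} give $\|\ft_\lambda(u,\cdot)\|_*\preceq\|G\|_*+\eta\|u\|_{1,D_m}$. We insert these two bounds in \eqref{E:res}. As $N\geq N_0$, we can absorb the terms with $\|u\|_{1,D_m}$ and obtain
\begin{equation}\label{E:G}
\|u\|_{1,D_m}+m^{-N}\|u\|_1\preceq\|G\|_*.
\end{equation}

Consider the following problem for $u\in\W(\Omega_m)$:
\begin{equation}\label{E:grushin}
\fb_\lambda(u,v)+(u,\psi)(\psi,v)=(\phi,\psi)(\psi,v),\qquad v\in\V(\Omega_m).
\end{equation}
With $U:=Tu$ and $\psi^*:=P_\Omega(T^{-1})^*\psi$, it reads
\[
(A_\Omega-\lambda)U+(U,\psi^*)\psi^*=(\phi,\psi)\psi^*.
\]
The operator on the left is Fredholm of index zero by section~\ref{SS:op}, and it is injective by \eqref{E:G}. Thus \eqref{E:grushin} has a unique solution $u_z$, which depends holomorphically on $z$ in a neighborhood of $\mathcal Z$.

The difference $w_z:=u_z-\phi$ satisfies
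\begin{equation}\label{E:wz}
\fb_\lambda(w_z,v)+(w_z,\psi)(\psi,v)=-\fb_\lambda(\phi,v).
\end{equation}
By \eqref{E:G} and lemma~\ref{L:quasi}(i), we have $\|w_z\|_{1,D_m}\preceq\vep\eta$. Taking $v=\phi$ in \eqref{E:wz}, we get
\[
g(z):=(w_z,\psi)(\psi,\phi)=z\|T\phi\|^2-\kappa-\fb_\lambda(w_z,\phi).
\]
Parts (ii) and (iii) of lemma~\ref{L:quasi} now give $|g(z)-(z-\kappa)|\preceq\vep^2\eta$ on $\mathcal Z$. For large $m$ this is less than the radius $\vep^2$. By Rouch\'e's theorem, $g$ has a zero $z_m\in\mathcal Z$.

At $z=z_m$ we have $(u_z,\psi)=(\phi,\psi)\neq0$, and \eqref{E:grushin} becomes $\fb_\lambda(u_z,\cdot)=0$. So $Tu_{z_m}$ is an eigenfield of $A_\Omega$ with the eigenvalue $\lambda_m:=\lambda^0+z_m\notin\Sw$. The asymptotics \eqref{E:asym} follow from $|z_m|\preceq\vep\eta$, the bound $|z_m-\kappa|\leq m^{-N}$, and lemma~\ref{L:im}. \hfill$\square$

\section{Proof of Part (ii) of Theorem~\ref{T:1}}\label{S:pf1b}

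Let $u$ be an eigenfield of $A_\Omega$ with an eigenvalue $\lambda\notin\Sw$, and let $p$ be the associated pressure. By local Stokes regularity, $u$ and $p$ are smooth up to $\partial\Omega$. Choose $R$ so that the body lies in $\{r<R\}$, and put $\widetilde u:=u-u^{[R]}$ as in section~\ref{SS:bog}. Then $\widetilde u\in\dom(A_{\RR^3,2})$, and
\[
f:=(-\Delta+i\omega J-\lambda)\widetilde u+\nabla\big((1-\zeta_R)p\big)
\]
is smooth and compactly supported. Hence $\widetilde u=(A_{\RR^3,2}-\lambda)^{-1}P_{\RR^3}f$, and $P_{\RR^3}f\in L^q$ for all $1<q<\infty$.

For $\RE\lambda<0$, the resolvents of $A_{\RR^3,2}$ and $A_{\RR^3,q}$ agree on $L^2_\sigma\cap L^q_\sigma$. Indeed, both are Laplace transforms of the heat semigroup composed with a rotation. By (K3) and analytic continuation, they agree on the connected set $\CC\setminus\Sw$. So $\widetilde u\in\dom(A_{\RR^3,q})$. As $u^{[R]}$ is smooth on $\overline\Omega$ and has compact support, $u\in\dom(A_{\Omega,q})$ and $A_{\Omega,q}u=\lambda u$. \hfill$\square$

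\section{Proof of Theorem~\ref{T:2}}\label{S:pf2}

\subsection{Preliminary Lemmas}
The first lemma upgrades convergence of the spaces $\V(O)$ in the sense of \cite{Mosco} to norm convergence of the resolvents. For a regular set $O$, we regard $\mathcal R_O:=(A_O+1)^{-1}P_O$ as an operator on $L^2(\RR^3)$.

\begin{lemma}\label{L:mosco}
Let $O$ and $O_j$ be regular sets that contain $\{r>R_0\}$ for a fixed $R_0$. Assume that each compact subset of $O$ lies in $O_j$ for large $j$, and that the measure of $O_j\setminus O$ tends to zero. Then $\mathcal R_{O_j}\to\mathcal R_O$ in the operator norm.
\end{lemma}

\begin{proof}
It suffices to show that $w_j:=\mathcal R_{O_j}f_j-\mathcal R_Of_j$ tends to zero in $L^2$ whenever $f_j$ converges weakly in $L^2$. The sequence $w_j$ is bounded in $H^1$. By the assumptions, each weak limit point $w$ belongs to $\V(O)$ and satisfies $\ft_{-1}(w,v)=0$ for $v\in C^\infty_{c,\sigma}(O)$. By density, $\ft_{-1}(w,w^{[R]})=0$ for large $R$. Letting $R\to\infty$ in \eqref{E:bog}, we get $w=0$. So $w_j\to0$ in $L^2_{\mathrm{loc}}$.

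Fix $R>\max\{R_0,1\}$. For $R'>2R$, the field $v=w_j^{[R']}-w_j^{[R]}$ belongs to both $\V(O)$ and $\V(O_j)$, so $\ft_{-1}(w_j,v)=0$. Using \eqref{E:bog} twice and letting $R'\to\infty$, we obtain
\[
\int(1-\zeta_R)|w_j|^2\,dx\leq C\|w_j\|_1\|w_j\|_{G_R}\to0.\qedhere
\]
\end{proof}

In the rest of the paper, $m\geq2$ is a fixed integer. Let $\mathcal H$ be the space of $L^2$-fields that change sign under the rotation by $\pi/m$ about the axis. These are the fields whose modes are odd multiples of $m$. If $O$ is invariant under this rotation, then $\mathcal H$ reduces $A_O$, and we denote the restriction by $A_O^-$. It commutes with complex conjugation.

For $p=(\alpha,\beta)\in\RR^2$ we put
\[
\pi_p(\lambda):=(\lambda-a-\alpha)^2+\beta.
\]

\begin{lemma}\label{L:cavity}
Let $\mathcal P$ be a compact subset of $\{\beta<m^2\omega^2\}$. There is $c_0>0$ such that, for large $a$, there are bounded domains $D(p)$, $p\in\mathcal P$, with the following properties:
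\begin{enumerate}
\item[(i)] $D(p)$ is a small smooth radial perturbation of a ball and depends smoothly on $p$. It is invariant under the rotation by $\pi/m$, and its boundary is spherical near the axis.
\item[(ii)] $A^-_{D(p)}$ has exactly two eigenvalues in $\{|\lambda-a|\leq c_0a\}$, counted with algebraic multiplicity. They are the roots of $\pi_{p'}$, where $p'\in\RR^2$ and $p'=p+O(1/a)$ uniformly on $\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X:=\chi\,\RE\big((x_1+ix_2)^{2m}\big)\,x$, where $\chi\geq0$ is a smooth rotation invariant function, supported near $\Gamma$ and positive on $\Gamma$. Put $B_s:=(\mathrm{id}+sX)(B)$. We consider $A^-_{B_s}$ with a small angular speed $\varpi$ in place of $\omega$.

By section~\ref{SS:piola}, its eigenvalue problem is given by a family of forms on $\V(B)\cap\mathcal H$ that is analytic in $(s,\varpi)$. By (s1) and (s2), at $s=\varpi=0$ the eigenvalue $\mu_m$ has the orthonormal eigenbasis $\psi,\overline\psi$. By perturbation theory (see chapters II and VII of \cite{Kato}), the spectrum in a fixed neighborhood of $\mu_m$ is that of a $2\times2$ matrix
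\[
M(s,\varpi)=\mu_mI+\begin{pmatrix}im\varpi&c_1s\\ c_1s&-im\varpi\end{pmatrix}+O(s^2+\varpi^2).
\]
The first order term is the compression of the derivative of the form to the eigenspace. Its diagonal does not involve $s$, by (SR). To compute $c_1$, we use \eqref{E:had}--\eqref{E:green} at zero angular speed and the identity $\nabla_SY\cdot\nabla_SY=-m^2Y^2$:
\begin{align*}
c_1&=\dot\fw_{\mu_m}(\psi,\overline\psi)=-\int_{\partial B}(X\cdot\sigma)\,\partial_r\psi\cdot\partial_r\psi\,d\sigma\\
&=\frac{m\mu_mc_m^2}{m+1}\int_{\partial B}\chi\rho^{4m}\,d\sigma>0.
\end{align*}

We put $D(p):=RB_s$, where
\[
R^2=\frac{\mu_m}{a+\alpha},\qquad s=\frac{R^2\xi}{c_1},\qquad \xi:=\sqrt{m^2\omega^2-\beta}.
\]
By scaling, the eigenvalues of $A^-_{D(p)}$ within distance $c_0a$ of $a$ are those of
\[
R^{-2}M(s,\omega R^2)=(a+\alpha)I+\begin{pmatrix}im\omega&\xi\\ \xi&-im\omega\end{pmatrix}+O(1/a).
\]
Without the error term, this matrix has the characteristic polynomial $\pi_p$. With it, the polynomial is $\pi_{p'}$, where $p'=p+O(1/a)$. The pair of eigenvalues is invariant under conjugation, so $p'$ is real.
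\end{proof}

\subsection{Proof of Theorem~\ref{T:2}}
By conjugation symmetry, we may assume that $\Lambda$ consists of distinct points $z_1,\dots,z_K$ with $\IM z_k\geq0$. Fix $m\geq2$ with $m\omega>\max_k\IM z_k$, and put $p_k^0:=(\RE z_k,(\IM z_k)^2)$. Let $\mathcal U_k$ be the union of two equal small open discs centered at $z_k$ and $\overline{z_k}$. We choose these sets with disjoint closures inside $\{|\IM\lambda|<m\omega\}$. Let $\mathcal P_k$ be the closed disc in $\RR^2$ with center $p_k^0$ and radius $\varrho$. We take $\varrho$ so small that the roots of $\pi_p$ lie in $a+\mathcal U_k$ for all $p\in\mathcal P_k$. These choices do not depend on $a$.

Let $a$ be large. By lemma~\ref{L:cavity}, for $p\in\mathcal P_k$ the operator $A^-_{D(p)}$ has exactly two eigenvalues in $\bigcup_l(a+\overline{\mathcal U_l})$. Both lie in $a+\mathcal U_k$, and $|p'-p|\leq\varrho/2$.

Translations along the axis do not change the operator. For $\mathbf p\in\mathbf P:=\prod_k\mathcal P_k$, we place the cavities $D(p_1),\dots,D(p_K)$ at fixed, well separated points of the axis, inside a fixed ball $\{r<R_0\}$. Let $O(\mathbf p)$ be the union of these cavities and $\{r>R_0\}$. The last set is rotation invariant, so its contribution to the spectrum of $A^-_{O(\mathbf p)}$ lies in $\{|\IM\lambda|\geq m\omega\}$.

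We now drill an axial channel of radius $\tau$ from the top of the ball down to the lowest cavity. We round its edges within $\{\rho<2\tau\}$, in a way that is rotation invariant and depends smoothly on $\mathbf p$. For small $\tau$ this gives a smooth exterior domain $\Omega_\tau(\mathbf p)\supset O(\mathbf p)$, invariant under the rotation by $\pi/m$. Its complement is a ball with one indentation, and so is diffeomorphic to a closed ball.

By lemma~\ref{L:mosco} and the compactness of $\mathbf P$, the operator $\mathcal R_{\Omega_\tau(\mathbf p)}$ is norm continuous in $\mathbf p$, and it tends to $\mathcal R_{O(\mathbf p)}$ uniformly on $\mathbf P$ as $\tau\to0$. The same holds for the restrictions to $\mathcal H$. Hence, for a small fixed $\tau$, the spectrum of $A^-_{\Omega_\tau(\mathbf p)}$ in $a+\mathcal U_k$ consists of exactly two eigenvalues, counted with algebraic multiplicity. By conjugation symmetry they are the roots of $\pi_{F_k(\mathbf p)}$ for some $F_k(\mathbf p)\in\RR^2$. The map $F=(F_1,\dots,F_K)$ is continuous, and $|F_k(\mathbf p)-p_k|\leq\varrho$.

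Thus $\mathbf p\mapsto\mathbf p^0+\mathbf p-F(\mathbf p)$ maps $\mathbf P$ continuously into itself. By Brouwer's theorem it has a fixed point, and at that point $F(\mathbf p)=\mathbf p^0$. For $\Omega:=\Omega_\tau(\mathbf p)$, all the numbers $a+z_k$ and $a+\overline{z_k}$ are eigenvalues of $A_\Omega$. \hfill$\square$

\end{document}
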